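\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gP}{\mathsf{P}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\begin{document}

\title{Counting the cells cut out by balls in a minor-free graph\\[2mm]
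\large The exact exponent of every minor-closed class, and metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $m$ balls cuts an edge-weighted graph into cells, two vertices being in the same cell when they belong to the same balls. The distance-VC dimension bounds the number of cells by $\cO(m^{r-1})$ in graphs with no $K_r$ minor. We determine the largest possible number of cells, up to a constant factor, for every proper minor-closed class. It is $\Theta(m^\delta)$, where $\delta$ is an integer that can be read from six explicit types of graphs. The main step is a bound of $\cO(m^s)$ for graphs with no $K_{s,t}$ minor, whatever the value of $t$. When a single graph is excluded, the exponent is its vertex cover number or one less. It follows that a $K_{s,t}$-minor-free graph of diameter $d$ and metric dimension $k$ has $\cO(k^{s-1}d^s)$ vertices. For planar graphs, and for graphs on any fixed surface, this gives $\cO(k^2d^3)$. The exponent of $d$ is optimal, which answers a question of Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau.
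\end{abstract}

\section{Introduction}

How many vertices of a graph can be told apart by their distances to a few landmarks? A set of landmarks that tells all vertices apart is a \emph{resolving set}, and the least size of such a set is the \emph{metric dimension}. Beaudou, Dankelmann, Foucaud, Henning, Mary and Parreau~\cite{BDFHMP} asked how large a graph of a given class can be if it has diameter $d$ and metric dimension $k$. They noticed that $kd$ balls around the landmarks separate all the vertices, so that it is enough to count the cells of a family of balls. For graphs excluding a minor, they did so by means of the VC dimension.

The VC dimension can greatly overestimate the number of cells, since a single small dense subgraph makes it large. In this paper we find the true order of growth, for every minor-closed class.

\bigskip

\noindent\textbf{Main concepts and definitions.} Graphs are finite and simple. Each edge $uv$ has two \emph{lengths} $\ell(u,v),\ell(v,u)\in(0,\infty]$, and $d(z,u)$ is the least length of a path from $z$ to $u$. This covers weighted graphs and weighted digraphs. Lengths are ignored when we speak of adjacency, connectivity or minors. A vertex set is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if some edge joins them.

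The \emph{ball} of centre $z$ and radius $\rho>0$ is $\{u: d(z,u)<\rho\}$. Given a family $\cB$ of balls, we write $B(v)$ for the set of its members that contain $v$. The \emph{cells} of $\cB$ are the classes of the relation $B(u)=B(v)$.

From now on, a \emph{class} is a minor-closed class that omits some graph and has members of arbitrarily large order. Constants hidden in asymptotic notation may depend on the class.

\begin{definition}
For a class $\cC$, let $\pi_\cC(m)$ be the largest number of cells of $m$ balls in a graph of $\cC$, over all choices of lengths.
\end{definition}

Thus $\pi_\cC$ is the dual shatter function of the ball hypergraphs of $\cC$, and its exponent is their dual VC density. This function also controls spanning paths of low crossing number~\cite{CW}, which are used in subquadratic diameter algorithms~\cite{DKP}.

\bigskip

\noindent\textbf{Earlier work.} Balls in a $K_r$-minor-free graph have VC dimension at most $r-1$, by work of Chepoi, Estellon and Vax\`es~\cite{CEV} and of Bousquet and Thomass\'e~\cite{BT}. See~\cite{LW,KZ} for directed and weighted versions. The dual statement is proved in~\cite{BDFHMP}. With the Sauer--Shelah Lemma it gives $\cO(m^{r-1})$ cells, and the bound $n\leq(dk+1)^{r-1}+1$ on the order $n$. For planar graphs this is $\cO(k^4d^4)$. The same paper describes planar graphs of metric dimension $3$ and order $\Theta(d^3)$, and asks whether order $\Theta(d^4)$ is possible with small metric dimension. It also proves $n=\cO(kd^2)$ for trees and outerplanar graphs.

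Joret and Rambaud~\cite{JR} obtained bounds that are linear in $k$, among them $\cO(kd^4)$ for planar graphs and $\cO(kd^5)$ for bounded Euler genus. Beaudou, Bok, Foucaud, Quiroz and Raymond~\cite{BBFQR} proved $\cO(kd^{3r-3})$ for $K_r$-minor-free graphs and $\cO(kd^{w+1})$ for treewidth $w$. Kluk, Pilipczuk, Pilipczuk and Stamoulis~\cite{KPPS} bounded the number of distance profiles on a surface by a polynomial whose degree does not depend on the genus. Browne and Chang~\cite{BC} used Voronoi diagrams to show that, in a planar graph, $\cO(mj^2)$ cells lie in exactly $j$ of the balls. These results leave the following question open.

\begin{problem}\label{problem}
For each class $\cC$, find the order of growth of $\pi_\cC(m)$.
\end{problem}

\noindent\textbf{Results and plan of the paper.} We solve Problem~\ref{problem} completely. In Section~\ref{sec:Kst} we prove that $m$ balls have $\cO(m^s)$ cells in a graph with no $K_{s,t}$ minor (Theorem~\ref{thm:Kst}). In Section~\ref{sec:all} we refine the argument and show that $\pi_\cC(m)=\Theta(m^{\delta(\cC)})$ for every class, where $\delta(\cC)$ is an integer defined by explicit families of graphs (Theorem~\ref{thm:main}). In particular, fractional exponents and logarithmic factors never occur. The exponent is $3$ for every fixed surface and $4$ for linklessly embeddable graphs. If a single graph is excluded, it is the vertex cover number of that graph or one less. The proofs of both theorems are elementary: they use neither embeddings nor the graph minor structure theorem.

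Section~\ref{sec:order} returns to metric dimension. We prove $n=\cO(k^{s-1}d^s)$ for $K_{s,t}$-minor-free graphs. Up to constant factors, this contains the bounds of~\cite{BDFHMP} for trees, outerplanar graphs and $K_r$-minor-free graphs, and it answers the question on planar graphs in the negative. Section~\ref{sec:conclu} discusses what remains open.

\section{Graphs with no $K_{s,t}$ minor}\label{sec:Kst}

We look for a $K_{s,t}$ minor in which the $s$ branch sets on one side are trees of shortest paths inside $s$ of the balls. The use of such trees as branch sets goes back to~\cite{CEV,BT}. Here the balls are selected one at a time, and each selection divides the number of cells under consideration by only $\cO(m)$.

\subsection{Bouquets}

Fix a graph $G$ in a class $\cC$, its lengths, and a family $\cB$ of $m\geq1$ balls. For $b\in\cB$, with centre $z_b$ and radius $\rho_b$, put
$$g_b(u)=d(z_b,u)-\rho_b,$$
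so that $u\in b$ if and only if $g_b(u)<0$. A small decrease of the radii changes no ball. We may therefore assume that, at each vertex $u$, the finite values $g_b(u)$ are pairwise distinct. For each $b$, fix a tree of shortest paths from $z_b$ spanning $b$. For $u\in b$, let $P_b(u)$ be the path of this tree that starts at $u$ and ends at $z_b$.

For $A\subseteq\cB$ and $a\in A$, define
\begin{gather*}
\varphi_A(u)=\min\bigl(\{0\}\cup\{g_c(u):c\in A\}\bigr),\qquad
V_A(a)=\{u\in a: g_a(u)=\varphi_A(u)\},\\
X_A(u)=\{b\in\cB: g_b(u)<\varphi_A(u)\}.
\end{gather*}
The sets $V_A(a)$ are pairwise disjoint: they form an additively weighted Voronoi diagram of the union of $A$. The set $X_A(u)$ consists of the balls that would take over $u$ if they were added to this diagram. If $u$ lies in no ball of $A$, then $X_A(u)=B(u)$. For a set $S$ of vertices we write $X_A(S)=\bigcup_{u\in S}X_A(u)$.

\begin{observation}\label{obs:mono}
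\leavevmode
\begin{enumerate}[(i)]
\item If $b\in X_A(u)$, then $b\in X_A(u')$ for every $u'$ on $P_b(u)$.
\item If $u\in V_A(a)$, then $u'\in V_A(a)$ and $X_A(u')\subseteq X_A(u)$ for every $u'$ on $P_a(u)$.
\end{enumerate}
\end{observation}
\begin{proof}
It suffices to consider the vertex $u'$ that follows $u$ on $P_b(u)$, with $b=a$ in (ii). Let $\ell=\ell(u',u)$. Then $g_b(u')=g_b(u)-\ell$, while $g_c(u')\geq g_c(u)-\ell$ for every $c$, and so $\varphi_A(u')\geq\varphi_A(u)-\ell$. This gives (i). In (ii) it gives $\varphi_A(u')=g_a(u')=\varphi_A(u)-\ell$, and hence $g_c(u')<\varphi_A(u')$ implies $g_c(u)<\varphi_A(u)$.
\end{proof}

\begin{definition}
Let $\Omega$ be a set of vertices that lie in distinct cells and in no ball of $A$. We call $\Omega$ an \emph{$A$-bouquet} if each $v\in\Omega$ can be given a connected set $K_v\ni v$, its \emph{core}, and for each $a\in A$ a \emph{leg} $P_a(y_{v,a})$, where $y_{v,a}\in V_A(a)$ is adjacent to $K_v$, so that the following hold.
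\begin{enumerate}
\item[(B1)] The cores are pairwise disjoint, and no core meets a leg.
\item[(B2)] $X_A(u)\subseteq B(v)$ for every vertex $u$ in the core of $v$ or on a leg of $v$.
\end{enumerate}
\end{definition}

Any set of vertices in distinct cells is an $\emptyset$-bouquet, with $K_v=\{v\}$. In a nonempty $A$-bouquet, the legs $P_a(y_{v,a})$ for a fixed $a$ form a tree $T_a\subseteq V_A(a)$, which we root at $z_a$. These trees are pairwise disjoint, and each is adjacent to every core. Hence
\begin{equation}\label{eq:minor}
\text{if $\Omega$ is a nonempty $A$-bouquet, then $K_{|A|,|\Omega|}$ is a minor of $G$.}
\end{equation}

\subsection{Adding one ball}

In this subsection $\Omega$ is a nonempty $A$-bouquet, $q=|A|$, and $X$ stands for $X_A$. Hidden constants may depend on $q$.

Suppose that cores and legs have been chosen. A set $\Omega'\subseteq\Omega$ is \emph{extendable} if each $v\in\Omega'$ can be given a connected set $K'_v\supseteq K_v$ and a vertex $y_v$ adjacent to $K'_v$ so that:
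\begin{enumerate}
\item[(E1)] the sets $K'_v$ are pairwise disjoint and contain no root $z_a$ with $a\in A$;
\item[(E2)] $X(K'_v)\subseteq B(v)$ and $X(y_v)\not\subseteq B(v)$;
\item[(E3)] every leg that meets $K'_v$ either starts in $K'_v$ or contains $y_v$.
\end{enumerate}
Note that $K'_v$ may use the cores of vertices outside $\Omega'$.

\begin{lemma}\label{lem:add}
An extendable set $\Omega'$ has pairwise disjoint subsets $\Omega_b$, for $b\in\cB\setminus A$, such that $\Omega_b$ is an $(A\cup\{b\})$-bouquet and $\sum_b|\Omega_b|\geq|\Omega'|/(2q+1)$.
\end{lemma}
\begin{proof}
For distinct $v,w\in\Omega'$, draw an arc from $w$ to $v$ if a leg of $w$ starts in $K'_v$. All outdegrees are at most $q$, so the underlying graph is $2q$-degenerate and has an independent set $\Omega''$ of size at least $|\Omega'|/(2q+1)$. For $v\in\Omega''$, let $b(v)$ be the ball $b\in X(y_v)\setminus B(v)$ that minimizes $g_b(y_v)$. Put $\Omega_b=\{v\in\Omega'':b(v)=b\}$ and $A'=A\cup\{b\}$.

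Give each $v\in\Omega_b$ the core $K'_v$, its old legs, and the new leg $P_b(y_v)$. If an old leg of $v$ meets $K'_v$, keep only the part after its last vertex in $K'_v$. This part is nonempty by (E1). Since $b\notin B(v)$, we have $b\notin X(u)$ for every $u$ in $K'_v$ or on an old leg of $v$. So the old leg for $a$ lies in $V_{A'}(a)$. Also $y_v\in V_{A'}(b)$, because $b\in X(y_v)$.

We check (B1). By Observation~\ref{obs:mono}(i), every vertex $u$ of a new leg has $b\in X(u)$, so new legs avoid all the cores $K'_v$ with $v\in\Omega_b$. An old leg of $w\in\Omega_b\setminus\{v\}$ does not start in $K'_v$, by independence, and does not contain $y_v$, since $b\in X(y_v)$. By (E3) it avoids $K'_v$.

As $X_{A'}(u)\subseteq X(u)$ for all $u$, (B2) holds for the cores and the old legs. Finally $X_{A'}(y_v)=\{c: g_c(y_v)<g_b(y_v)\}$ is contained in $B(v)$ by the choice of $b(v)$. Observation~\ref{obs:mono}(ii) then gives (B2) for the new legs.
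\end{proof}

To find a large extendable set we need a well-known property of sparse graphs (see, for instance,~\cite{Gaj}).

\begin{lemma}\label{lem:nbhd}
Let $P$ and $Q$ be disjoint sets of vertices in a graph of $\cC$. If the vertices of $Q$ have pairwise distinct neighbourhoods in $P$, then $|Q|=\cO(|P|+1)$.
\end{lemma}
\begin{proof}
There is a $\lambda$ such that all graphs of $\cC$ are $\lambda$-degenerate. While some vertex of $Q$ has two nonadjacent neighbours in $P$, delete it and join these two neighbours. The result is always a minor, so there are at most $\lambda|P|$ steps. The remaining neighbourhoods are distinct cliques in $P$, and there are at most $2^\lambda|P|+1$ of those.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:key}
For some choice of cores and legs, the largest size $\mu$ of an extendable subset of $\Omega$ satisfies $|\Omega|=\cO(\mu+m)$.
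\end{lemma}
\begin{proof}
Choose the cores and legs so that the rooted forest $F=\bigcup_{a\in A}T_a$ has as few vertices as possible. By a \emph{leaf} we mean a vertex of $F$ that has no child and is not a root. Every leaf is the start of legs of at least two vertices of $\Omega$, since otherwise we could move it from its only leg into the corresponding core. Without changing $F$, we shrink each $K_v$ to a tree formed by $v$ and at most $q$ paths from $v$ to neighbours of the vertices $y_{v,a}$. Each core can then be partitioned into at most $q+1$ paths.

A \emph{link} between distinct $v,w\in\Omega$ is a path from $K_v$ to $K_w$ whose interior avoids all cores, and either avoids $F$ or is a single leaf. Take a maximal family of links with pairwise disjoint interiors and pairwise disjoint pairs $\{v,w\}$. Let $p$ be its size, and call the $2p$ vertices of these pairs \emph{paired}.

\begin{claim}\label{cl:pairs}
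$p\leq\mu$.
\end{claim}
\claimproof
In each pair $B(v)\neq B(w)$, so we may assume $B(w)\not\subseteq B(v)$. Follow the link from $K_v$, and continue inside $K_w$ to $w$. Let $y_v$ be the first vertex met with $X(y_v)\not\subseteq B(v)$. It exists because $X(w)=B(w)$. Let $K'_v$ consist of $K_v$ and the vertices met before $y_v$. Then (E1) and (E2) hold. The set $K'_v$ meets $F$ in at most a leaf, and a leg containing a leaf starts there, so (E3) holds too.~\smallqed

\medskip

Let $W$ be the union of $F$, the chosen links and the cores of the paired vertices. By maximality, each leaf is the interior of a chosen link or the start of a leg of a paired vertex. So there are at most $(2q+1)p$ leaves. Partition $F$ into its $q$ roots, taken as one-vertex paths, and at most $2(2q+1)p$ descending paths in which every vertex except the lowest has exactly one child in $F$. Adding the paths that make up the paired cores and the other link interiors, we obtain a partition $\mathcal P$ of $W$ into $\cO(p+1)$ paths.

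For unpaired $v$, let $D_v$ be the component of $G-W$ that contains $K_v$. These components are distinct. Indeed, if one contained two cores, a shortest path in it between distinct cores would be a further link. Call an unpaired vertex $v$ \emph{ready} if $X(y)\not\subseteq B(v)$ for some vertex $y$ in $D_v$ or adjacent to $D_v$.

\begin{claim}\label{cl:ready}
At most $\mu$ vertices are ready.
\end{claim}
\claimproof
Walk from $K_v$ through $D_v$ towards such a vertex, and let $y_v$ be the first vertex met with $X(y_v)\not\subseteq B(v)$. Add the earlier vertices to $K_v$. The resulting sets $K'_v\subseteq D_v$ are disjoint and meet no leg.~\smallqed

\medskip

Let $\Omega_1$ be the set of vertices that are neither paired nor ready. A \emph{witness} for $v\in\Omega_1$ is a subpath $\sigma$ of a member of $\mathcal P$ such that $\sigma$ is adjacent to $D_v$ and $X(\sigma)\not\subseteq B(v)$. Choose a set $\Omega_2\subseteq\Omega_1$ and pairwise disjoint witnesses $\sigma_v$, for $v\in\Omega_2$, with $|\Omega_2|$ maximum and, subject to this, with $\sum|\sigma_v|$ minimum. By minimality, one end $x_v$ of $\sigma_v$ is adjacent to $D_v$, and the other end $y_v$ is the only vertex $y$ of $\sigma_v$ with $X(y)\not\subseteq B(v)$. We have $x_v\neq y_v$ since $v$ is not ready.

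\begin{claim}\label{cl:witness}
$|\Omega_2|\leq\mu$.
\end{claim}
\claimproof
Put $K'_v=D_v\cup(\sigma_v-y_v)$. These sets are disjoint. They contain no root, because roots are one-vertex members of $\mathcal P$. Condition (E2) holds as $v$ is not ready. If $\sigma_v$ avoids $F$, then no leg meets $K'_v$. Otherwise $\sigma_v$ is a descending path of $F$, and $y_v$ is its lower end by Observation~\ref{obs:mono}(ii). Every vertex of $\sigma_v-y_v$ then has exactly one child, which lies on $\sigma_v$. So a leg that meets $\sigma_v-y_v$ starts there or arrives through $y_v$, which is (E3).~\smallqed

\medskip

Refine $\mathcal P$ into \emph{pieces}: the paths $\sigma_v-y_v$ and $\{y_v\}$ for $v\in\Omega_2$, and the maximal subpaths that remain. There are at most $|\mathcal P|+3|\Omega_2|=\cO(\mu+1)$ pieces. No piece is a witness for a vertex $v\in\Omega_1\setminus\Omega_2$. Otherwise we could either add $v$ to $\Omega_2$, or substitute $v$ for a member of $\Omega_2$ and shorten the witness.

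Let $v\in\Omega_1\setminus\Omega_2$, and suppose that $D_v$ contains no centre of a ball of $\cB$. Then
\begin{equation}\label{eq:determined}
B(v)=\bigcup\{X(\sigma):\ \sigma\text{ is a piece adjacent to }D_v\}.
\end{equation}
The inclusion $\supseteq$ says that no piece is a witness for $v$. Conversely, let $b\in B(v)=X(v)$. The path $P_b(v)$ leaves $D_v$, and its first vertex $u$ outside $D_v$ lies in a piece adjacent to $D_v$. By Observation~\ref{obs:mono}(i), $b\in X(u)$.

The sets $B(v)$ are distinct, so by~\eqref{eq:determined} these components $D_v$ are adjacent to distinct sets of pieces. Contract the components and the pieces. Lemma~\ref{lem:nbhd} shows that there are $\cO(\mu+1)$ such vertices $v$. At most $m$ components $D_v$ contain a centre, and the three claims account for at most $4\mu$ further vertices.
\end{proof}

\subsection{The bound}

\begin{proposition}\label{prop:iterate}
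Let $\Omega$ be an $A$-bouquet and let $j\geq0$. There are pairwise disjoint sets $\Omega_\alpha\subseteq\Omega$, indexed by the sequences $\alpha$ of $j$ distinct balls of $\cB\setminus A$, such that $\Omega_\alpha$ is an $(A\cup\alpha)$-bouquet and
$$|\Omega|=\cO\Bigl(m^j+\sum_\alpha|\Omega_\alpha|\Bigr).$$
The hidden constant depends only on $\cC$, $|A|$ and $j$.
\end{proposition}
\begin{proof}
The case $j=0$ is trivial. To pass from $j$ to $j+1$, apply Lemmas~\ref{lem:key} and~\ref{lem:add} to each nonempty $\Omega_\alpha$. This gives $|\Omega_\alpha|=\cO(m+\sum_b|\Omega_{\alpha b}|)$, and there are at most $m^j$ sequences $\alpha$.
\end{proof}

\begin{theorem}\label{thm:Kst}
For all positive integers $s$ and $t$, any $m$ balls in a $K_{s,t}$-minor-free graph have $\cO(m^s)$ cells.
\end{theorem}
\begin{proof}
Let $\Omega$ contain one vertex from each cell, and apply Proposition~\ref{prop:iterate} with $A=\emptyset$ and $j=s$. By~\eqref{eq:minor}, each $\Omega_\alpha$ has fewer than $t$ vertices.
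\end{proof}

\section{The exponent of an arbitrary class}\label{sec:all}

\subsection{Stars, fans and combs}

We begin with the extremal graphs. Each of the following \emph{gadgets} has $e$ \emph{ports} $p_1,\dots,p_e$ and $N$ \emph{marked vertices} $u_1,\dots,u_N$.
\begin{itemize}
\item The \emph{star} $\gS_{e,N}$, for $e\geq1$, has one more vertex, adjacent to $p_1$ and to every $u_i$. Every $u_i$ is adjacent to $p_2,\dots,p_e$.
\item The \emph{fan} $\gP_{e,N}$, for $e\geq1$, has a path $p_1u_1u_2\cdots u_N$. Every $u_i$ is adjacent to $p_2,\dots,p_e$.
\item The \emph{comb} $\gC_{e,N}$, for $e\geq2$, has a path $p_1w_1w_2\cdots w_Np_2$. Every $u_i$ is adjacent to $w_i$ and to $p_3,\dots,p_e$.
\end{itemize}
For $\gG\in\{\gS,\gP,\gC\}$, let $\gG^*_{e,N}$ consist of $N$ copies of $\gG_{e,N}$ with corresponding ports identified. We give \emph{rank} $e$ to the family $\{\gG_{e,N}:N\geq1\}$ and \emph{rank} $e+1$ to the family $\{\gG^*_{e,N}:N\geq1\}$. Within a family, each graph is a minor of the next.

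\begin{definition}
For a class $\cC$, let $\delta(\cC)$ be the largest rank of one of these families that is contained in $\cC$. If there is none, let $\delta(\cC)=1$.
\end{definition}

A family of rank $j\geq3$ has all the graphs $K_{j-2,N}$ as minors, so $\delta(\cC)$ is finite.

\begin{theorem}\label{thm:main}
For every class $\cC$, we have $\pi_\cC(m)=\Theta(m^{\delta(\cC)})$. The lower bound holds already for symmetric integer lengths.
\end{theorem}

\begin{proof}[Proof of the lower bound]
The class contains all edgeless graphs, so $\pi_\cC(m)\geq m$.

Suppose that $\cC$ contains all the gadgets $\gG_{e,N}$. Fix an integer $\nu$, take $N=\nu^e$, and name the marked vertices $u_x$, with $x\in\{1,\dots,\nu\}^e$ in lexicographic order. Let $L$ be a very large integer. An edge $p_iu_x$ with $i\geq2$ gets length $L+x_i$, and all other edges at ports get length $L$. The remaining lengths are as follows.
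\begin{itemize}
\item In the star, the edge from $u_x$ to the central vertex has length $\nu+x_1$.
\item In the fan, every edge between marked vertices has length $\nu$.
\item In the comb, first contract $w_1\cdots w_N$ to a path on $\nu$ vertices, so that $u_x$ is attached to vertex number $x_1$. The edges of this path have length $1$, and the edge from $u_x$ to the path has length $\nu+x_2$.
\end{itemize}
As $L$ is large, a shortest path from a port to a marked vertex contains no other port. Every edge at a marked vertex has length at least $\nu$, so $d(p_i,u_x)=L+x_i$ whenever $i\geq2$ and $p_iu_x$ is an edge. In the star and in the fan, $\nu$ balls centred at $p_1$ determine $x_1$. In the comb, $\cO(\nu)$ balls centred at $p_1$ and $p_2$ determine $x_2+x_1$ and $x_2-x_1$. In each case, $\cO(\nu)$ balls separate the $\nu^e$ marked vertices.

If $\cC$ contains all the graphs $\gG^*_{e,N}$, glue $\nu$ copies of this weighted graph along the ports. Distances from the ports to the marked vertices do not change. In each copy, a ball of radius $L/2$ centred at a marked vertex contains all marked vertices of that copy and no others. So $\cO(\nu)$ balls have at least $\nu^{e+1}$ cells.
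\end{proof}

The upper bound is Proposition~\ref{prop:upper} below. We first record the values of $\delta$ for some familiar classes. The first statement concerns the vertex cover number $\tau$.

\begin{corollary}\label{cor:values}
If $J$ has at least one edge and $\cC$ is the class of $J$-minor-free graphs, then $\delta(\cC)\in\{\tau(J)-1,\tau(J)\}$. Moreover, $\delta$ takes the following values.
\begin{center}\upshape
\begin{tabular}{lcc}
Class & $\delta$ & An excluded minor\\\hline
forests; outerplanar graphs & $2$ & $K_{2,3}$\\
Euler genus at most $g$, for $g\geq0$ & $3$ & $K_{3,2g+3}$\\
linklessly embeddable graphs & $4$ & $K_{4,4}$\\
treewidth at most $w$, for $w\geq1$ & $w+1$ & $K_{w+1,w+1}$\\
$K_r$-minor-free graphs, for $r\geq3$ & $r-1$ & $K_{r-1,r-1}$\\
$K_{s,t}$-minor-free graphs, for $2\leq s\leq t$ & $s$ & $K_{s,t}$
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
For large $t$, the graph $J$ is a minor of $K_{\tau(J),t}$, so $\delta(\cC)\leq\tau(J)$ by Theorem~\ref{thm:Kst}. The star $\gS_{e,N}$ has a vertex cover of size $e$, and $\tau$ is minor-monotone, so $\gS_{e,N}\in\cC$ when $e<\tau(J)$.

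In the table, the upper bounds follow from Theorem~\ref{thm:Kst} and the last column. The lower bounds come from combs. Deleting $e-2$ vertices from $\gC_{e,N}$ leaves a tree, so its treewidth is at most $e-1$. It is planar for $e=3$. For $e=4$ it is an apex graph, and hence linklessly embeddable~\cite{RST}.
\end{proof}

\subsection{Finding a gadget in a component}

We use two standard facts about trees.

\begin{lemma}\label{lem:starpath}
Let $N\geq2$, let $\Gamma$ be a connected set containing $N^N$ disjoint connected sets $K_i$, and let $x\in\Gamma$. Then $\Gamma$ contains a minor model of a path on $N$ vertices with $x$ in its first branch set, or of $K_{1,N}$ with $x$ in its central branch set. In both cases, each branch set contains some $K_i$.
\end{lemma}
\begin{proof}
Extend the $K_i$ to a partition of $\Gamma$ into connected parts. Take a spanning tree on the parts, rooted at the part containing $x$. It has a path on $N$ nodes from the root, or a node with $N$ children. In the second case, merge that node with its ancestors.
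\end{proof}

If every $K_i$ is adjacent to the ports $p_2,\dots,p_e$ and $x$ is adjacent to $p_1$, the two outcomes give a fan and a star.

\begin{lemma}\label{lem:trunk}
Let $n$ be given. Among sufficiently many paths to the root of a rooted tree, we can select $n$, and find a path $Z$ from the root, with the following property. The selected paths are pairwise disjoint outside $Z$, and they enter $Z$ either all at its lowest vertex or at pairwise distinct vertices.
\end{lemma}
\begin{proof}
Give each path a new private starting vertex, and consider the union of the paths. This tree has many leaves. So it has a vertex with $n$ children, or a path from the root through $n$ vertices with at least two children each. Let $Z$ end at that vertex, or at the last of these $n$ vertices.
\end{proof}

Let $H$ be a set of $q\geq1$ vertices and $\Gamma$ a component of $G-H$. A gadget with $q$ ports is \emph{rooted in $\Gamma$} if it has a minor model in $G[\Gamma\cup H]$ in which the branch set of each port contains a vertex of $H$.

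\begin{lemma}\label{lem:rooted}
For all $q\geq1$ and $N\geq2$ there is a constant $\kappa=\kappa(\cC,q,N)$ with the following property. If the balls of $\cB$ centred outside $\Gamma$ cut $\Gamma$ into more than $\kappa m^{q-1}$ cells, then one of $\gS_{q,N}$, $\gP_{q,N}$, $\gC_{q,N}$ is rooted in $\Gamma$.
\end{lemma}
\begin{proof}
We first move the centres to $H$. Work in $G[\Gamma\cup H]$, and give length $\infty$ to every step that enters a vertex of $H$. Replace each ball $b$ centred outside $\Gamma$ by the balls of centre $h$ and radius $-g_b(h)$, for $h\in H\cap b$, and drop the other balls. A vertex of $\Gamma$ lies in $b$ exactly when it lies in one of its replacements, as one sees from the last vertex of $H$ on a shortest path from $z_b$. We now have at most $qm$ balls, which cut $\Gamma$ into more than $\kappa m^{q-1}$ cells. Each meets $H$ only in its centre. For the rest of the proof, the notation of Section~\ref{sec:Kst} refers to these balls.

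By Proposition~\ref{prop:iterate}, there is an $A$-bouquet $\Omega\subseteq\Gamma$ with $|A|=q-1$ that is as large as we wish, provided $\kappa$ is large. The trees $T_a$ are disjoint, so their roots are distinct. Let $h$ be the remaining vertex of $H$. It lies on no leg and in at most one core, and we discard the owner of that core.

Apply Lemma~\ref{lem:trunk} to each $T_a$ in turn. This gives paths $Z_a\subseteq T_a$, the \emph{trunks}, and a subset of $\Omega$ of size $2N^{2N}$, which we rename $\Omega$. Let $K^+_v$ consist of $K_v$ and the parts of the legs of $v$ outside the trunks. The $K_v^+$ are disjoint connected subsets of $\Gamma$, each adjacent to every trunk.

A ball $c$ with the same centre as some $a\in A$ does not split $\Omega$. Indeed, if its radius is at most $\rho_a$, then $c\subseteq a$ and $c$ misses $\Omega$. If its radius is larger, then $c\in X_A(y_{v,a})\subseteq B(v)$ for all $v\in\Omega$. So the vertices of $\Omega$ are separated by the nested balls centred at $h$, and one such ball $b$ contains exactly half of them. Call these vertices \emph{inner} and the others \emph{outer}. Let
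$$W=\{u: b\in X_A(u)\}.$$
By Observation~\ref{obs:mono}(i), $W$ is connected and contains $h$. It contains the inner vertices, and by (B2) it avoids the cores and legs of the outer vertices.

\smallskip
\emph{Case 1: $W$ meets a trunk.} Let $Q$ be a path in $W$ from $h$ that meets the trunks only in its last vertex $x$, say $x\in Z_a$. No outer leg contains $x$, so all outer legs in $T_a$ enter $Z_a$ strictly above $x$. By Lemma~\ref{lem:trunk} they therefore enter at distinct vertices. Follow $Z_a$ from $z_a$ to $x$, and then $Q$ to $h$. This path avoids the other trunks and the outer sets $K^+_v$, and at least $N$ of these sets are attached to it at distinct interior vertices. We obtain $\gC_{q,N}$, whose ports are $z_a$, $h$ and the other trunks.

\smallskip
\emph{Case 2: $W$ meets no trunk.} Let $U$ be the union of $W$ and the inner sets $K^+_v$. It is connected and avoids the trunks. If some component of $G[U]-h$ contains $N^N$ inner sets, Lemma~\ref{lem:starpath} gives a star or a fan, with $p_1=h$ and the trunks as the other ports.

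Otherwise at least $N^N$ components of $G[U]-h$ contain an inner set. Each is adjacent to $h$ and to every trunk. If some trunk $Z_a$ has more than one vertex, then $Z_a-z_a$ is adjacent to all but at most one of these components. It is then the central vertex of $\gS_{q,N}$, with $p_1=z_a$, and with $h$ and the other trunks as the other ports. If every trunk is a single vertex, these components are adjacent to every vertex of $H$. We then apply Lemma~\ref{lem:starpath} to them in the connected set $\Gamma$, with $p_1=h$.
\end{proof}

\subsection{The upper bound}

Fix $q\geq1$. Call a component of $G-H$ \emph{full} if it is adjacent to every vertex of $H$ and contains the centre of a ball of $\cB$. Call $H$ \emph{wide} if $|H|=q$ and $G-H$ has at least $q+2$ full components. For each wide $H$, declare one full component with the most vertices to be \emph{large}, and the other full components to be \emph{small}. A full component determines $H$, which is its neighbourhood.

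\begin{lemma}\label{lem:laminar}
Over all wide sets, there are at most $2m$ small components.
\end{lemma}
\begin{proof}
We show that two distinct small components $\Gamma$ and $\Gamma'$ are either disjoint, or nested and contain different sets of centres. Their sets of centres then form a laminar family of distinct nonempty subsets of a set of size at most $m$, and the bound follows.

Suppose that $\Gamma$ and $\Gamma'$ meet. Their wide sets $H$ and $H'$ are then distinct. Two vertices of $H'\setminus H$ are joined through each of $q+2$ components of $G-H'$, at most $q$ of which meet $H$. So the nonempty set $H'\setminus H$ lies in a single component $\Gamma_0$ of $G-H$. Likewise, $H\setminus H'$ lies in a component $\Gamma'_0$ of $G-H'$. Every full component of $G-H$ other than $\Gamma_0$ avoids $H'$ and is adjacent to $H\setminus H'$, so it is a proper subset of $\Gamma'_0$. The symmetric statement also holds.

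If $\Gamma\neq\Gamma_0$, then $\Gamma\subseteq\Gamma'_0$, and so $\Gamma'=\Gamma'_0$. As $q+2\geq3$, the set $\Gamma'$ also contains another full component of $G-H$, hence a centre outside $\Gamma$. The case $\Gamma'\neq\Gamma'_0$ is symmetric. Finally, suppose that $\Gamma=\Gamma_0$ and $\Gamma'=\Gamma'_0$. The large components $\Lambda$ of $G-H$ and $\Lambda'$ of $G-H'$ then satisfy $|\Lambda|<|\Gamma'|\leq|\Lambda'|<|\Gamma|\leq|\Lambda|$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $q\geq1$. If $\cC$ contains no family of rank $q+1$, then $\pi_\cC(m)=\cO(m^q)$.
\end{proposition}
\begin{proof}
Choose $N\geq2$ so that, in each family of rank $q+1$, the member with parameter $N$ is not in $\cC$. Take $m$ balls in $G\in\cC$. By Proposition~\ref{prop:iterate}, their number of cells is $\cO(m^q+\sum_\alpha|\Omega_\alpha|)$, where $\alpha$ ranges over the sequences of $q$ distinct balls and $\Omega_\alpha$ is an $\alpha$-bouquet. We first examine one nonempty $\Omega_\alpha$, with fixed cores and legs.

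\begin{claim}\label{cl:hubs}
There are a set $\Omega'_\alpha\subseteq\Omega_\alpha$ with $|\Omega_\alpha|=\cO(|\Omega'_\alpha|)$ and a set $H_\alpha=\{h_a:a\in\alpha\}$ with the following properties. For each $a$, the vertex $h_a$ lies on the leg $P_a(y_{v,a})$ of every $v\in\Omega'_\alpha$. Moreover, there are pairwise disjoint connected sets $K^+_v\supseteq K_v$ in $G-H_\alpha$, for $v\in\Omega'_\alpha$, each adjacent to every vertex of $H_\alpha$.
\end{claim}
\claimproof
Fix $a\in\alpha$. Repeatedly choose a lowest vertex of $T_a$ whose remaining subtree contains the starts of at least $N$ legs, and remove that subtree. Call the removed subtrees \emph{blocks} and the chosen vertices their \emph{tops}. Let $Y_a$ consist of the tops and $z_a$. Fewer than $N$ legs start in each component of $T_a-Y_a$.

If $N+2$ tops lay on one path to the root, we would have $N+2$ consecutively adjacent blocks. Together with one core for each of the $N$ middle blocks, and the other $q-1$ trees, they would form $\gC_{q+1,N}$. If $N$ tops were pairwise incomparable, we would obtain $\gS^*_{q,N}$: their blocks are the central vertices, each with $N$ cores; the port $p_1$ is what remains of $T_a$ after deleting these tops and their descendants; and the other trees are the other ports. Both graphs are excluded, so $|Y_a|\leq N(N+2)$.

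For $v\in\Omega_\alpha$, let $h_{v,a}$ be the first vertex of $Y_a$ on the leg of $v$ in $T_a$. Let $K^+_v$ consist of $K_v$ and the parts of its legs before these vertices. Each such part lies in one component of $T_a-Y_a$, so $K^+_v$ meets fewer than $qN$ other sets $K^+_w$. Hence a fraction at least $1/(qN)$ of these sets are pairwise disjoint. Among them, keep those with the most frequent value of $(h_{v,a})_{a\in\alpha}$.~\smallqed

\medskip

Put $M=(N+1)^{N+1}$.

\begin{claim}\label{cl:few}
Each component of $G-H_\alpha$ contains fewer than $M$ vertices of $\Omega'_\alpha$. All vertices of $\Omega'_\alpha$, with at most one exception, lie in full components.
\end{claim}
\claimproof
Suppose that a component contains $M$ of the sets $K_v^+$. Apply Lemma~\ref{lem:starpath} with $N+1$ in place of $N$. Take one leaf of $K_{1,N+1}$, or the first vertex of the path, as $p_1$, and the vertices of $H_\alpha$ as the other ports. This gives $\gS_{q+1,N}$ or $\gP_{q+1,N}$, a contradiction.

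The component of any $v\in\Omega'_\alpha$ is adjacent to every vertex of $H_\alpha$. Suppose that it contains no centre. Then $P_b(v)$ meets $H_\alpha$ for every $b\in B(v)$, so $B(v)\subseteq X_\alpha(H_\alpha)$ by Observation~\ref{obs:mono}(i). Equality holds by (B2). This can happen for only one $v$.~\smallqed

\medskip

Let $\kappa$ be given by Lemma~\ref{lem:rooted}. Call a component $\Gamma$ of $G-H_\alpha$ \emph{rich} if the balls centred outside $\Gamma$ cut it into more than $\kappa m^{q-1}$ cells. Fewer than $3\,q!\,N$ components of $G-H_\alpha$ are rich. Otherwise the same gadget $\gG_{q,N}$ would be rooted in $N$ of them, with the same correspondence between its ports and $H_\alpha$, and $\gG^*_{q,N}$ would be a minor of $G$.

We now discard vertices from each $\Omega'_\alpha$. If $H_\alpha$ is not wide, discard all of them. If it is wide, discard those whose component of $G-H_\alpha$ is not full, is large, is rich, or contains the centre of a ball of $\alpha$. By Claim~\ref{cl:few}, we discard $\cO(1)$ vertices for each $\alpha$, hence $\cO(m^q)$ in all. Assign each surviving $v\in\Omega'_\alpha$ to its component of $G-H_\alpha$. This component is small and not rich.

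\begin{claim}\label{cl:assigned}
At most $q!\,M\kappa m^{q-1}$ vertices are assigned to any one component $\Gamma$.
\end{claim}
\claimproof
Let $v\in\Omega'_\alpha$ be assigned to $\Gamma$, where $\alpha=(a_1,\dots,a_q)$. Then $(h_{a_1},\dots,h_{a_q})$ is an ordering of the neighbourhood of $\Gamma$. The ball $a_i$ is centred outside $\Gamma$ and does not contain $v$. Since $h_{a_i}$ lies on the leg of $v$ in $V_\alpha(a_i)$, every ball $c$ with $g_c(h_{a_i})<g_{a_i}(h_{a_i})$ belongs to $X_\alpha(h_{a_i})\subseteq B(v)$. Therefore $a_i$ is the unique ball minimizing $g_c(h_{a_i})$ among the balls $c$ that are centred outside $\Gamma$ and do not contain $v$.

So $\alpha$ is determined by the ordering, together with the cell of $v$ for the balls centred outside $\Gamma$. As $\Gamma$ is not rich, there are at most $q!\,\kappa m^{q-1}$ possible sequences $\alpha$. By Claim~\ref{cl:few}, each contributes fewer than $M$ vertices.~\smallqed

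\medskip

By Lemma~\ref{lem:laminar} and Claim~\ref{cl:assigned}, $\cO(m^q)$ vertices survive. Thus $\sum_\alpha|\Omega'_\alpha|=\cO(m^q)$, and Claim~\ref{cl:hubs} gives the result.
\end{proof}

Taking $q=\delta(\cC)$ completes the proof of Theorem~\ref{thm:main}.

\section{Order, diameter and metric dimension}\label{sec:order}

In this section graphs are connected and lengths are finite and symmetric. The \emph{distance vector} of a vertex $v$ to a set $R$ is $(d(x,v))_{x\in R}$. With integer lengths, the first ball of a bouquet can be prescribed, and this saves a factor of $|R|$.

\begin{lemma}\label{lem:sphere}
Let $G$ be $K_{s,t}$-minor-free with positive integer lengths, let $R$ be a set of $k$ vertices, and let $z\in R$. Let $\Omega$ be a set of vertices at the same distance $\rho>0$ from $z$, with distinct distance vectors to $R$. If each coordinate of these vectors takes at most $D$ values, then $|\Omega|=\cO((kD)^{s-1})$.
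\end{lemma}
\begin{proof}
For each $x\in R$ and each value $j$ of $d(x,\cdot)$ on $\Omega$, take the ball of centre $x$ and radius $j+\frac12$. Add the ball $a$ of centre $z$ and radius $\rho-\frac12$. These are at most $kD+1$ balls, and they separate $\Omega$. When perturbing the radii as in Section~\ref{sec:Kst}, decrease that of $a$ by the least amount. By integrality, $g_c(v)<g_a(v)$ then implies $g_c(v)<0$, for all $v\in\Omega$ and all balls $c$.

Give $v\in\Omega$ the core $\{v\}$ and the leg $P_a(y)$, where $y$ precedes $v$ on a shortest path from $z$. The legs lie in $a$ and the cores lie outside it, so (B1) holds. If $c\in X_{\{a\}}(y)$, then
$$g_c(v)\leq g_c(y)+\ell(y,v)<g_a(y)+\ell(y,v)=g_a(v),$$
so $c\in B(v)$. With Observation~\ref{obs:mono}(ii), this gives (B2). Hence $\Omega$ is an $\{a\}$-bouquet. Apply Proposition~\ref{prop:iterate} with $j=s-1$, and then~\eqref{eq:minor}.
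\end{proof}

\begin{theorem}\label{thm:order}
Let $G$ be an unweighted graph of order $n\geq2$ and diameter $d$, with a resolving set of size $k$.
\begin{enumerate}[(i)]
\item If $G$ has no $K_{s,t}$ minor, then $n=\cO(k^{s-1}d^s)$. In particular, $n=\cO(k^2d^3)$ for planar graphs and for graphs of bounded Euler genus.
\item If $G$ belongs to a class $\cC$, then $n=\cO((kd)^{\delta(\cC)})$.
\item If moreover $\cC$ has bounded treewidth, then $n=\cO(kd^{\delta(\cC)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R$ be the resolving set. For (i), fix $z\in R$ and apply Lemma~\ref{lem:sphere} with $D=d+1$ for each $\rho\in\{1,\dots,d\}$. For (ii), the $kd$ balls with centre in $R$ and radius in $\{1,\dots,d\}$ have $n$ cells, so Theorem~\ref{thm:main} applies.

For (iii) we use the guarding sets of~\cite{JR}, in the form proved in~\cite[Section~3]{BBFQR}: if $G$ has treewidth at most $w$, there are at most $2k$ sets of size at most $2(w+1)$ such that, for each vertex $v$, one of them meets every path of length at most $d$ from $v$ to $R$. The distance vector of $v$ to that set determines its distance vector to $R$. By Theorem~\ref{thm:main}, each set therefore serves $\cO(d^{\delta(\cC)})$ vertices.
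\end{proof}

The exponent of $d$ in (i) is optimal for planar graphs, by the examples of~\cite{BDFHMP} with $k=3$. So for every fixed $k\geq3$, the largest order of a planar graph of diameter at most $d$ and metric dimension at most $k$ is $\Theta(d^3)$, and the same holds on every fixed surface. The exponent is also optimal whenever $2\leq s\leq t$. Indeed, as noted in~\cite{BBFQR}, a construction of~\cite{JR} gives graphs of treewidth at most $s-1$, metric dimension $k$, diameter $\cO(d)$ and order $\Omega(kd^s)$.

Lemma~\ref{lem:sphere} also applies to the relative distance profiles that are used in diameter algorithms~\cite{LW,KPPS}.

\begin{corollary}\label{cor:profiles}
Let $s,t\geq2$ and let $G$ be an unweighted $K_{s,t}$-minor-free graph. Let $R$ be a set of $k$ vertices at pairwise distance at most $D$, where $D\geq1$, and let $z\in R$. Then there are $\cO((kD)^{s-1})$ distinct vectors $(d(x,v)-d(z,v))_{x\in R}$.
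\end{corollary}
\begin{proof}
Choose one vertex $v$ for each vector. For a large integer $\rho$, attach to $v$ a new pendant vertex by an edge of length $\rho-d(z,v)$. This creates no $K_{s,t}$ minor. The new vertices are at distance $\rho$ from $z$, and their distance vectors to $R$ are distinct, with entries in $[\rho-D,\rho+D]$.
\end{proof}

For a connected set $R$ in a graph of bounded Euler genus, this gives $\cO(|R|^4)$ profiles, compared with $\cO(|R|^{12})$ in~\cite{KPPS}. In a $K_r$-minor-free graph it gives $\cO(|R|^{2r-4})$, compared with $\cO(|R|^{2r-2})$ in~\cite{LW}. When $R$ is a face of a planar graph, a tight quadratic bound is known~\cite{FMW}.

\section{Conclusion}\label{sec:conclu}

Theorem~\ref{thm:main} gives the number of cells for every minor-closed class up to a constant factor. It does not settle every question about the order of unweighted graphs.

First, outside classes of bounded treewidth our bounds on $n$ are not linear in $k$. For large $k$, those of~\cite{JR,BBFQR} remain better. Does $n=\cO(kd^s)$ hold for all $K_{s,t}$-minor-free graphs? A proof would have to use the unit lengths in an essential way, since $kd$ arbitrary balls can have $\Omega((kd)^s)$ cells.

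Second, our lower bounds use edge lengths and separate only the marked vertices. For a general class, $\delta(\cC)$ is therefore only an upper bound on the exponent of $d$ in the order. It would be interesting to describe that exponent by a similar list of graphs.

Finally, we made no attempt to control the constants. The dependence on $t$ in Theorem~\ref{thm:Kst}, and hence on the genus for graphs on surfaces, deserves a closer look.

\begin{thebibliography}{99}

\bibitem{BBFQR} L.~Beaudou, J.~Bok, F.~Foucaud, D.~A.~Quiroz and J.-F.~Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895.

\bibitem{BDFHMP} L.~Beaudou, P.~Dankelmann, F.~Foucaud, M.~A.~Henning, A.~Mary and A.~Parreau. Bounding the order of a graph using its diameter and metric dimension: a study through tree decompositions and VC dimension. \emph{SIAM Journal on Discrete Mathematics} 32, 2018.

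\bibitem{BT} N.~Bousquet and S.~Thomass\'e. VC-dimension and Erd\H{o}s--P\'osa property. \emph{Discrete Mathematics} 338, 2015.

\bibitem{BC} R.~Browne and H.-C.~Chang. Single-criteria metric $r$-dominating set problem via minor-preserving support. \emph{Proceedings of SoCG 2026}. arXiv:2604.00219.

\bibitem{CW} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete \& Computational Geometry} 4, 1989.

\bibitem{CEV} V.~Chepoi, B.~Estellon and Y.~Vax\`es. Covering planar graphs with a fixed number of balls. \emph{Discrete \& Computational Geometry} 37, 2007.

\bibitem{DKP} L.~Duraj, F.~Konieczny and K.~Pot\k{e}pa. Better diameter algorithms for bounded VC-dimension graphs and geometric intersection graphs. \emph{Proceedings of ESA 2024}. arXiv:2307.08162.

\bibitem{FMW} V.~Fredslund-Hansen, S.~Mozes and O.~Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187.

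\bibitem{Gaj} J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, S.~Ordyniak, F.~Reidl, P.~Rossmanith, F.~S\'anchez Villaamil and S.~Sikdar. Kernelization using structural parameters on sparse graph classes. \emph{Journal of Computer and System Sciences} 84, 2017.

\bibitem{JR} G.~Joret and C.~Rambaud. Neighborhood complexity of planar graphs. \emph{Combinatorica} 44, 2024. arXiv:2302.12633.

\bibitem{KZ} A.~Karczmarz and D.~W.~Zheng. Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more. arXiv:2410.12003.

\bibitem{KPPS} K.~Kluk, M.~Pilipczuk, M.~Pilipczuk and G.~Stamoulis. Faster diameter computation in graphs of bounded Euler genus. \emph{Proceedings of ICALP 2025}. arXiv:2502.07501.

\bibitem{LW} H.~Le and C.~Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. \emph{Proceedings of SODA 2024}. arXiv:2304.01790.

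\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas. Linkless embeddings of graphs in 3-space. \emph{Bulletin of the American Mathematical Society} 28, 1993.

\end{thebibliography}

\end{document}
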